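# How far from uniform can a sequence with exponential gaps be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aistleitner, Hauke and Zafeiropoulos constructed a sequence modulo one that has exponentially distributed gaps but is not uniformly distributed. We determine exactly which measures are limit points of the empirical measures of such sequences, and show that a single sequence attains all of them. The largest possible upper limit of the discrepancy is $1/e$. We then show that, for every $k$, uniform distribution can fail even when $k$ consecutive gaps are asymptotically independent and exponential. Every density within uniform distance $(1-o(1))\sqrt{2/(\pi k)}$ of $1$ is the asymptotic density of such a sequence, and this constant is optimal.

## 1. Introduction

Let $(x_n)$ be a sequence in $\mathbb T=\mathbb R/\mathbb Z$, identified with $[0,1)$. Given $N$, let $y_1\le\dots\le y_N$ be its first $N$ terms in increasing order, and extend by $y_{i+N}=y_i+1$. Put
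$$g_i=N(y_{i+1}-y_i),\qquad L_i=g_i+\dots+g_{i+k-1}.$$
Let $\pi_k$ be the law of $k$ independent exponential variables of mean one. The sequence has **property $E_k$** if
$$\frac1N\sum_{i\le N}\delta_{(g_i,\dots,g_{i+k-1})}\longrightarrow\pi_k\quad\text{weakly}.$$
Thus $E_1$ means exponentially distributed gaps, and $E_{k+1}$ implies $E_k$.

Let $\mu_N=N^{-1}\sum_{n\le N}\delta_{x_n}$. Its weak limit points are the *limit measures* of the sequence. If $\mu_N\to f\,dx$, then $f$ is the *asymptotic density*. The discrepancy is $D_N=\sup_I|\mu_N(I)-|I||$, where $I$ runs over intervals. We write $\mathcal A_k$ for the set of asymptotic densities of sequences with $E_k$.

### Previous results

Poissonian pair correlation implies uniform distribution [2, 6], as do Poissonian correlations of any higher order [7]. Aistleitner, Hauke and Zafeiropoulos [1] proved that $E_1$ does not. Their construction exchanges gaps of equal length in a discretized random sequence. It produces a small unspecified bias along a sparse set of $N$, and it controls single gaps only.

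To my knowledge this is the strongest previous result. I know of no earlier description of the possible limit measures, no example with $E_1$ and a non-uniform asymptotic density, and no non-equidistributed example with $E_2$.

### New results

Let $\Gamma_n$ be a sum of $n$ independent exponential variables of mean one, and put $R=k/\Gamma_{k+1}$. Comparing densities gives
$$\mathbb E[R\,\psi(\Gamma_{k+1})]=\mathbb E\,\psi(\Gamma_k)\tag{1}$$
for bounded Borel $\psi$. In particular $\mathbb ER=1$. Let $\mathcal M_k$ be the set of probability densities $f$ on $\mathbb T$ with
$$\int_0^1(f-c)_+\,dx\le\mathbb E(R-c)_+=\mathbb E\Big(1-\frac{c\,\Gamma_k}{k}\Big)_+\qquad\text{for all }c>0.\tag{2}$$
For $k=1$ the right side is $1-c+ce^{-1/c}$. Equality holds for all $c$ for the decreasing density $f_k^*=k/q$, where $q$ is the quantile function of $\Gamma_{k+1}$. Put
$$d_k=\mathbb E(R-1)_+=\frac{k^ke^{-k}}{k!}.$$
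Then $d_1=1/e$. By Stirling's formula, $d_k<(2\pi k)^{-1/2}$ and $d_k\sim(2\pi k)^{-1/2}$.

**Theorem 1.**

(a) For every $k$, each limit measure of a sequence with $E_k$ has a density in $\mathcal M_k$, and $\limsup D_N\le d_k$.

(b) For $1\le k\le6$ there is a single sequence with $E_k$ whose limit measures are exactly the measures $f\,dx$ with $f\in\mathcal M_k$. It satisfies $\limsup D_N=d_k$.

(c) For $1\le k\le 6$ and every $f\in\mathcal M_k$, there is $\tilde f\in\mathcal A_k$ with $f/2\le\tilde f\le2f$.

The case $k=1$ characterizes the limit measures in the setting of [1]. The density $f_1^*$ appears in [1] as the limit of a triangular array, by an argument that the authors point out does not apply to sequences. Since $f_1^*(x)\sim(2x)^{-1/2}$ as $x\to0$, part (c) gives a sequence with exponential gaps whose asymptotic density is not even in $L^2$.

By (a), a sequence with $E_k$ for all $k$ is uniformly distributed. The next theorem shows that no single $k$ suffices. It also shows that (a) is asymptotically sharp, even among sequences that have an asymptotic density.

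**Theorem 2.**

(a) There are numbers $\varepsilon_k>0$ $(k\ge1)$, with $\varepsilon_k\sim\sqrt{2/(\pi k)}$, such that every probability density $f$ with $\|f-1\|_\infty\le\varepsilon_k$ belongs to $\mathcal A_k$.

(b) As $k\to\infty$,
$$\sup_{f\in\mathcal M_k}\ \inf_{\tilde f\in\mathcal A_k}\|f-\tilde f\|_1=o(k^{-1/2}).$$

Consider the density equal to $1+\varepsilon$ on $[0,\frac12)$ and $1-\varepsilon$ on $[\frac12,1)$. By Theorem 1(a), it is not in $\mathcal A_k$ when $\varepsilon=\sqrt{2/(\pi k)}$, so the constant in Theorem 2(a) is optimal. Taking $\varepsilon=\varepsilon_k$ gives a sequence with $E_k$ and $\lim D_N=\varepsilon_k/2\sim d_k$.

Some restriction on $k$ in Theorem 1(b) is necessary, although I do not claim that $6$ is the threshold.

**Proposition 3.** For all sufficiently large $k$, the measure $f_k^*\,dx$ is not a limit measure of any sequence with $E_k$.

Moving each $x_n$ by at most $2^{-n}$ changes neither $E_k$ nor the limit measures. So in all our examples we may take $1,x_1,x_2,\dots$ linearly independent over $\mathbb Q$. The gaps at every stage are then pairwise distinct.

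Section 4 builds on the log-uniform gap structure of the de Bruijn–Erdős sequence [4]. It uses superpositions of arithmetic progressions, which also occur in [8]. Section 5 is in the spirit of the classical point processes of Shepp and Moran that imitate some marginals of a Poisson process; see [5, Chapter 2].

We use two standard results.

* **Von Bahr–Esseen [3].** Independent centred variables $\eta_i$ satisfy $\mathbb E|\sum\eta_i|^{3/2}\le2\sum\mathbb E|\eta_i|^{3/2}$.
* **Strassen [9].** If $F,F'\ge0$ have the same finite mean and $\mathbb E(F-c)_+\le\mathbb E(F'-c)_+$ for all $c>0$, then they can be coupled so that $\mathbb E[F'\mid F]=F$.

By the second result, for each $f\in\mathcal M_k$ we can couple $R$ with a uniform variable $\xi\in[0,1)$ so that
$$\mathbb E[R\mid\xi]=f(\xi).\tag{3}$$

Throughout, $\{x\}$ is the fractional part of $x$, and $\|x\|$ is its distance to $\mathbb Z$.

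## 2. Proof of Theorem 1(a)

We have $N^{-1}\sum g_i=1$ and $N^{-1}\sum\min(g_i,s)\to1-e^{-s}$. Hence $N^{-1}\sum(g_i-s)_+\to e^{-s}$ for every $s>0$, and so $\max_i(y_{i+1}-y_i)\to0$.

Let $\chi:\mathbb T\to[0,1]$ be continuous. By convergence of Riemann sums,
$$\frac1N\sum_i\chi(y_i)L_i=\sum_i\chi(y_i)(y_{i+k}-y_i)\longrightarrow k\int\chi\,dx .$$
For $c>0$ we have $\chi(y_i)(1-cL_i/k)\le(1-cL_i/k)_+$. Average over $i$ and pass to a subsequence on which $\mu_N\to\mu$. This gives
$$\int\chi\,d\mu-c\int\chi\,dx\le\mathbb E(R-c)_+ .$$
By approximation in $L^1(\mu+dx)$, the same holds when $\chi$ is the indicator of a Borel set. Taking a Lebesgue null set and letting $c\to\infty$ shows that $\mu$ has a density $f$. Taking the set $\{f>c\}$ gives (2).

Since $\mu$ has no atoms, along this subsequence
$$D_N\to\sup_I\Big|\int_I(f-1)\Big|\le\int(f-1)_+\le d_k .$$
Both inequalities are equalities when $f=f_k^*$. ∎

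## 3. From random models to sequences

A *configuration* is a locally finite set $X\subset\mathbb R$ that is unbounded in both directions. For $z\in X$, let $G(z,X)$ be the vector of the $k$ gaps following $z$. We use the same notation for finite subsets of $\mathbb T$.

A **model** consists of a uniform variable $\xi\in[0,1)$ and random configurations $(X_T)_{T\ge1}$ with the following properties.

* **(M1)** $X_T\subset X_{T'}$ for $T\le T'$.
* **(M2)** For each $T$, the conditional law of $X_T$ given $\xi$ is translation invariant.
* **(M3)** For each $T$ and each bounded Borel $\varphi$,
$$\frac1T\,\mathbb E\sum_{z\in X_T\cap[0,1)}\varphi\big(T\,G(z,X_T)\big)=\int\varphi\,d\pi_k .$$
* **(M4)** There is $K<\infty$ with $\mathbb E\big[\#(X_T\cap[0,1/T))^{3/2}\big]\le K$ for all $T$.

The *profile* of the model at time $T$ is the probability density $f_T$ defined by
$$f_T(\xi)=T^{-1}\,\mathbb E\big[\#(X_T\cap[0,1))\mid\xi\big].$$
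The variable $\xi$ will specify the part of the circle in which a configuration is used.

**Proposition 4.** Let $(\xi^r,X^r)$, $r\ge0$, be models with a common constant $K$ and with profiles $f^r_T$. Put $N_r=2^{(r+1)^2}$. There is a sequence with $E_k$ such that
$$\int\chi\,d\mu_{N_r}-\int\chi f^r_{N_r}\,dx\to0\qquad\text{for all }\chi\in C(\mathbb T).$$
If $f^r_T=f$ for all $r$ and $T$, then this sequence has asymptotic density $f$.

**Proof.** *Step 1: a law of large numbers.* For each $r$ and each dyadic interval $I\subset[0,1)$ of length $2^{-r}$, let $X^I$ be a copy of $X^r$ conditioned on $\xi^r\in I$. Take all these copies independent, and put
$$W^r_T=\bigcup_{|I|=2^{-r}}(X^I_T\cap I).$$
Let $c_I$ be the left endpoint of $I$. For a $2^{-r}$-periodic Borel set $U\subset\mathbb T$, define
$$S(r,T,U)=\frac1T\sum_{|I|=2^{-r}}\chi(c_I)\sum_{z\in X^I_T\cap I\cap U}\varphi\big(T\,G(z,X^I_T)\big).$$
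Here either $\chi=1$ and $\varphi\in C_c([0,\infty)^k)$, or $\varphi=1$ and $\chi\in C(\mathbb T)$.

We have $|I\cap U|=|I||U|$. By (M2) and (M3), in the first case $\mathbb ES=|U|\int\varphi\,d\pi_k$. In the second case $\mathbb ES=|U|\int\chi f^r_T+o(1)$ as $r\to\infty$, uniformly in $T$ and $U$.

Let $T\ge2^r$. The von Bahr–Esseen inequality and (M2) give the first bound in
$$\mathbb E|S-\mathbb ES|^{3/2}\ll T^{-3/2}\,2^r\,\mathbb E\big[\#(X^r_T\cap[0,2^{-r}))^{3/2}\big]\ll2^{-r/2}.\tag{4}$$
For the second, cover $[0,2^{-r})$ by $\lceil T2^{-r}\rceil$ intervals of length $1/T$, and use (M4) and Minkowski's inequality.

*Step 2: changing the model slowly.* Write each integer $n\ge1$ as $n=r^2+i$ with $0\le i\le2r$. Put
$$U_n=\Big\{x:\{2^rx\}<\tfrac{i}{2r+1}\Big\},\qquad U_n'=\Big\{x:\tfrac i{2r+1}\le\{2^rx\}<\tfrac{i+1}{2r+1}\Big\}.$$
Let $\mathcal T=\{2^{n+j/n}:n\ge1,\ 0\le j<n\}$. For $T\in\mathcal T\cap[2^n,2^{n+1})$, define
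$$Z_T=(W^r_T\cap U_n)\cup(W^{r-1}_T\setminus U_n),\qquad Y_T=\bigcup_{T'\in\mathcal T,\ T'\le T}Z_{T'} .$$

Consider the sums $S(r,T,U_n)$, $S(r-1,T,U_n^c)$ and $S(r-1,2^{n+1},U_n')$. There are $O(r^3)$ of them for each $r$. By (4) and Borel–Cantelli, almost surely they differ from their means by $o(1)$. This holds simultaneously for countable dense families of test functions, including $\chi=\varphi=1$. Fix such an outcome.

The circle splits into at most $2^{r+1}$ intervals, on each of which $Z_T$ agrees with one $X^I_T$. So $G(z,Z_T)=G(z,X^I_T)$ for all but $k2^{r+1}=o(T)$ points $z$. As $T\to\infty$ in $\mathcal T$, we obtain
$$\frac1T\sum_{z\in Z_T}\varphi\big(T\,G(z,Z_T)\big)\to\int\varphi\,d\pi_k,\tag{5}$$
$$\frac1T\sum_{z\in Z_T}\chi(z)=|U_n|\int\chi f^r_T+(1-|U_n|)\int\chi f^{r-1}_T+o(1).\tag{6}$$
In particular $\#Z_T\sim T$, and (5) and (6) extend to all test functions.

By (M1), a point can drop out of $Z_T$ only when $T$ reaches a power $2^{n+1}$. It then belongs to $W^{r-1}_{2^{n+1}}\cap U_n'$. This includes the case $i=2r$, in which $Z_{2^{n+1}}=W^r_{2^{n+1}}$. Now
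$$\#\big(W^{r-1}_{2^{n+1}}\cap U_n'\big)=2^{n+1}\Big(\frac1{2r+1}+o(1)\Big)=o(2^n).$$
Summing over the powers of two up to $T$ gives $\#(Y_T\setminus Z_T)=o(T)$.

*Step 3: enumeration.* List the points of $\bigcup_TY_T$ as $x_1,x_2,\dots$ so that each $Y_T$ is an initial segment. We have $\#Y_T\sim T$, and the ratio of consecutive elements of $\mathcal T$ tends to $1$. Given $N$, let $T$ be the largest element of $\mathcal T$ with $T\le N$. Then $T\sim N$, and $\{x_1,\dots,x_N\}$ differs from $Z_T$ in $o(N)$ points.

Inserting or deleting a point affects at most $k+1$ gap vectors. Hence (5) gives vague convergence of the empirical gap laws to $\pi_k$. As all these are probability measures, $E_k$ follows. The two remaining assertions follow from (6), since $U_{(r+1)^2}$ is empty. ∎

## 4. Proof of Theorem 1(b) and (c)

Our models will be unions of $k$ arithmetic progressions whose common difference is repeatedly halved, or repeatedly divided by three. The following lemma makes this compatible with (M3).

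**Lemma 5.** Let $1\le k\le6$. There are random variables $m\in\{2,3\}$ and $w\in\mathbb R$, and a uniform $\theta\in[0,1)$ independent of $(m,w)$, such that $e^wm^\theta$ has the law of $\Gamma_{k+1}$.

**Proof.** Put $n=k+1$, $\alpha=\log2$ and $\beta=\log3$. The density of $\log\Gamma_n$ is $h(u)=\exp(nu-e^u)/k!$. It suffices to find integrable functions $a_2,a_3\ge0$ with
$$h'(u)=a_2(u+\alpha)-a_2(u)+a_3(u+\beta)-a_3(u).\tag{7}$$
Indeed, integration then gives $h(u)=\int_u^{u+\alpha}a_2+\int_u^{u+\beta}a_3$. This exhibits $h$ as a mixture of uniform densities on intervals of lengths $\log2$ and $\log3$, which is the assertion.

*A periodic equation.* Put $\omega=2\pi/\alpha=9.0647\ldots$. By Poisson summation,
$$H(u):=\sum_{j\in\mathbb Z}h'(u+j\alpha)=\sum_{l\ne0}c_le^{il\omega u},\qquad c_l=\frac{il\omega}{\alpha}\,\frac{\Gamma(n-il\omega)}{k!},$$
where $\Gamma(\cdot)$ is the gamma function. We have
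$$\frac{|\Gamma(n+iv)|^2}{k!^2}=\frac{\pi v}{\sinh\pi v}\prod_{j=1}^k\Big(1+\frac{v^2}{j^2}\Big).$$
This increases with $k$, and for $k=6$ it gives $|c_1|=0.0809\ldots$. Since $\sinh(lx)\ge e^{(l-1)x}\sinh x$ and $\pi\omega/2>14$, we get
$$|c_{\pm l}|\le0.082\,l^{15/2}e^{-14(l-1)}\qquad(l\ge1,\ k\le6).$$

Next, $|e^{i\omega\beta}-1|=2|\sin(\pi\beta/\alpha)|>1.9$. For every $l\ge1$, the inequality $|3^l-2^j|\ge1$ gives
$$\|l\beta/\alpha\|\ge\alpha^{-1}\log(1+3^{-l})\ge3^{-l},$$
and hence $|e^{il\omega\beta}-1|\ge4\cdot3^{-l}$. Therefore
$$\sum_{l\neq0}\frac{|c_l|}{|e^{il\omega\beta}-1|}\le0.164\Big(\frac1{1.9}+\frac14\sum_{l\ge2}3^ll^{15/2}e^{-14(l-1)}\Big)<0.164\,(0.527+0.001)<0.1 .$$
It follows that the real $\alpha$-periodic function
$$B(u)=0.1+\sum_{l\ne0}\frac{c_l\,e^{il\omega u}}{e^{il\omega\beta}-1}$$
satisfies $0<B<0.2$ and $B(u+\beta)-B(u)=H(u)$.

*Positivity.* Let $I=[\log(1.2n),\log(2.4n))$, an interval of length $\alpha$. Then $I-\beta=[\log(0.4n),\log(0.8n))$. With $s=e^u$,
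$$h'(u)=(n-s)s^ne^{-s}/k! .$$
The modulus of this expression is log-concave in $s$ on each side of $s=n$. So on $I\cup(I-\beta)$ it is at least the smallest of its values at $s=0.4n,\ 0.8n,\ 1.2n,\ 2.4n$. Evaluating these gives:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| lower bound | 0.206 | 0.376 | 0.529 | 0.445 | 0.347 | 0.259 |

Thus $h'>0.2$ on $I-\beta$ and $h'<-0.2$ on $I$. Put
$$a_3=B\mathbf 1_I,\qquad \psi(u)=h'(u)-a_3(u+\beta)+a_3(u).$$
Then $\psi(u)\ge0$ for $u\le\log n$, and $\psi(u)\le0$ for $u\ge\log n$. Also
$$\sum_{j\in\mathbb Z}\psi(u+j\alpha)=H(u)-B(u+\beta)+B(u)=0 .$$
We may therefore define
$$a_2(u)=\sum_{j\ge1}\psi(u-j\alpha)=-\sum_{j\ge0}\psi(u+j\alpha).$$
The first formula shows $a_2(u)\ge0$ for $u\le\log n$, and the second shows it for $u\ge\log n$. They also show that $a_2$ decays exponentially at both ends. Finally $a_2(u+\alpha)-a_2(u)=\psi(u)$, which is (7). ∎

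**The model.** Fix $f\in\mathcal M_k$ and $T_*\ge1$. By Lemma 5 and (3), we can define $(\xi,m,w,\theta)$ jointly so that $R=ke^{-w}m^{-\theta}$ satisfies $\mathbb E[R\mid\xi]=f(\xi)$. Put
$$\ell_T=T^{-1}e^w\,m^{\{\theta+\log_m(T/T_*)\}}=T_*^{-1}e^w\,m^{\theta-\lfloor\theta+\log_m(T/T_*)\rfloor}.\tag{8}$$
By the first expression, $T\ell_T$ has the law of $\Gamma_{k+1}$ for every $T$. By the second, $\ell_T/\ell_{T'}$ is an integer whenever $T\le T'$.

Let $\eta_1,\dots,\eta_k$ be uniform on $[0,1)$, independent of each other and of the preceding variables. Set
$$X_T=\bigcup_{i=1}^k(\ell_1\eta_i+\ell_T\mathbb Z).$$
Property (M1) is clear. Given $(\xi,m,w,\theta)$, the $k$ offsets are independent and uniform modulo $\ell_T$. This gives (M2).

Let $\Delta$ be uniform on the simplex $\{v\in[0,1]^k:\sum v_i=1\}$, independent of everything else. Each progression has intensity $1/\ell_T$. Relative to its offset, the other $k-1$ offsets are independent and uniform, so the gap vector at its points is distributed as $\ell_T\Delta$. By (1), the left side of (M3) equals
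$$\mathbb E\Big[\frac k{T\ell_T}\,\varphi(T\ell_T\Delta)\Big]=\mathbb E\,\varphi(\Gamma_k\Delta)=\int\varphi\,d\pi_k .$$
Finally $\#(X_T\cap[0,1/T))\le k+k/(T\ell_T)$ and $\mathbb ER^{3/2}<\infty$. So (M4) holds with $K$ depending only on $k$.

The profile is $f_T(\xi)=\mathbb E[k/(T\ell_T)\mid\xi]$. In particular $f_{T_*}=f$.

**Proof of (b).** Choose $f^{(r)}\in\mathcal M_k$, $r\ge0$, so that every tail of this sequence is dense in $\mathcal M_k$ for weak convergence of measures. Apply Proposition 4 to the models with $f=f^{(r)}$ and $T_*=N_r$. Every element of $\mathcal M_k$ is then the density of a limit measure, and by (a) there are no others. Since $f_k^*$ is among them, $\limsup D_N=d_k$. ∎

**Proof of (c).** In (8), replace $\theta$ by a new uniform variable independent of $(\xi,m,w,\theta)$. The verification of (M1)–(M4) is unchanged. For every $T$, the profile is now
$$\tilde f(\xi)=\mathbb E\Big[ke^{-w}\frac{1-1/m}{\log m}\,\Big|\,\xi\Big]=\mathbb E\Big[R\,\frac{m^\theta(1-1/m)}{\log m}\,\Big|\,\xi\Big].$$
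The last fraction lies in $[\frac12,2]$ for $m\in\{2,3\}$, so $f/2\le\tilde f\le2f$. Apply Proposition 4 with this model for all $r$. ∎

## 5. Proof of Theorem 2

We divide the line into blocks and make their counts depend periodically on $p$ hidden variables. The period is slightly longer than $k$ gaps. Thus $k$ consecutive gaps cannot detect the dependence, while the hidden variables change the intensity by a relative amount of order $k^{-1/2}$. We switch this dependence on and off while only adding points.

### 5.1 One cycle

Fix an integer $p\ge2$ and $\gamma\in(0,\frac14)$. Put
$$J=[\gamma,1-\gamma],\qquad b=\frac{(1+\gamma)k}{p-1},$$
and assume that $k$ is large in terms of $p$ and $\gamma$.

Let $F_\lambda$ be the Poisson distribution function with mean $\lambda$, and let $Q(\lambda,u)=\min\{n:F_\lambda(n)\ge u\}$. The function $Q$ is nondecreasing in both variables. Let $\Phi$ be the standard normal distribution function. By the central limit theorem,
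$$Q(\lambda,u)=\lambda+\sqrt\lambda\,\big(\Phi^{-1}(u)+o(1)\big)\qquad(\lambda\to\infty),\tag{9}$$
uniformly for $u$ in compact subsets of $(0,1)$. In particular, for large $k$,
$$(p-1)\,Q(b,\gamma)\ge k.\tag{10}$$

The map $\tau(a)=\frac12+(1-2\gamma)(2\|a\|-\frac12)$ is $2$-Lipschitz and sends the uniform law on $\mathbb T$ to the uniform law on $J$. For $a,a'\in\mathbb T$ and $0\le s\le1$, put
$$[a,a']_s=a+s\{a'-a\}\in\mathbb T .$$
This path runs from $a$ to $a'$. If $a$ and $a'$ are independent and uniform, then $a$ is independent of $\{a'-a\}$, so $[a,a']_s$ is uniform for every $s$.

Make the following independent choices.

* Choose $V=(V_j)_{j\in\mathbb Z/p\mathbb Z}$ uniformly in $\mathbb T^p$.
* Partition $\mathbb R$ into consecutive blocks of length $b$, indexed by $i\in\mathbb Z$, with a uniform random shift.
* Declare each block *active* with probability $1-2\gamma$.
* For each block $i$, choose uniform $A_i,A_i'\in\mathbb T$, and an infinite list of independent uniform relative positions in the block.

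Give the active blocks labels $c(i)\in\mathbb Z/p\mathbb Z$ that increase by one from each active block to the next. There are $p$ such labellings, and we choose one uniformly.

For $1\le t\le e^\gamma$, write $t=e^{\gamma s}$. If block $i$ is inactive, let $u_i(t)$ be an independent uniform element of $(0,1)\setminus J$, constant in $t$. If it is active, put
$$u_i(t)=\begin{cases}\tau\big([A_i,V_{c(i)}]_{s/\gamma}\big),&0\le s\le\gamma,\\ \tau(V_{c(i)}),&\gamma\le s\le1-\gamma,\\ \tau\big([V_{c(i)},A_i']_{(s-1+\gamma)/\gamma}\big),&1-\gamma\le s\le1 .\end{cases}$$
Let $\Xi_t$ consist of the first $Q(bt,u_i(t))$ listed points of each block $i$. Given $V$, the law of $\Xi_t$ is translation invariant. Each $u_i(t)$ is uniform on $(0,1)$, so each block count is Poisson with mean $bt$.

**Lemma 6.** For large $k$ the following hold.

(i) $\Xi_t$ increases with $t$.

(ii) $\Xi_1$ and $\Xi_{e^\gamma}$ are Poisson processes of intensities $1$ and $e^\gamma$, each independent of $V$.

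(iii) For each $t$, each bounded interval $I$ and each bounded Borel $\varphi$,
$$\mathbb E\sum_{z\in\Xi_t\cap I}\varphi\big(t\,G(z,\Xi_t)\big)=t|I|\int\varphi\,d\pi_k .$$

**Proof.** (i) This is clear for inactive blocks. For an active block, $u_i$ takes values in $J$ and is $2\gamma^{-2}$-Lipschitz in $t$. Fix an integer $n\ge0$ and put $\kappa(t)=F_{bt}(n)-u_i(t)$. The block has more than $n$ points exactly when $\kappa(t)<0$.

Near a zero of $\kappa$ we have $F_{bt}(n)\in[\gamma/2,1-\gamma/2]$, so $n=bt+O_\gamma(\sqrt b)$. By Stirling's formula,
$$\frac{\partial}{\partial t}F_{bt}(n)=-b\,e^{-bt}\frac{(bt)^n}{n!}\le-c_\gamma\sqrt b$$
there, with $c_\gamma>0$. For large $b$, the function $\kappa$ is therefore strictly decreasing near each of its zeros. So once it is negative, it stays negative.

(ii) At $t=1$ and at $t=e^\gamma$, the variables $u_i(t)$ are independent, uniform, and independent of $V$. The block counts are thus independent Poisson variables, and the points within each block are independent and uniform.

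(iii) Compare $\Xi_t$ with the *free* process, in which each active block uses its own independent uniform variable in place of $V_{c(i)}$. In the free process the $u_i(t)$ are independent and uniform. It is therefore a Poisson process of intensity $t$, and satisfies the formula.

Call $k+1$ consecutive points a *window*. Condition on the shift, the set of active blocks and the labels. Fix $i\le i'$. The contribution of the windows that begin in block $i$ and end in block $i'$ depends only on the contents of blocks $i,\dots,i'$. There are two cases.

If at most $p$ of these blocks are active, their labels are distinct. The contents then have the same joint law in both processes.

Otherwise, at least $p-1$ active blocks lie strictly between $i$ and $i'$. By (10), they contain at least $k$ points in either process. A window has only $k-1$ interior points, so both contributions vanish.

Summing over $i\le i'$ proves (iii). ∎

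### 5.2 Joining cycles

By Lemma 6(ii), $\Xi_1$ and the dilated set $e^\gamma\Xi_{e^\gamma}$ have the same conditional law given $V$. We can therefore construct $\Xi^0,\Xi^1,\dots$ such that each $(V,\Xi^j)$ has the law of $(V,\Xi)$ and
$$\Xi^{j+1}_1=e^\gamma\,\Xi^j_{e^\gamma}.$$
To do so, sample $\Xi^{j+1}$ from the conditional law of a cycle given $V$ and its initial configuration.

Let $\theta$ be an independent uniform variable in $[0,1)$. Put $T_j=e^{\gamma(j-\theta)}$ and
$$X_T=T_j^{-1}\,\Xi^j_{T/T_j}\qquad(T_j\le T<T_{j+1}).$$
Let $\xi$ be any uniform variable that is conditionally independent of this construction given $V$.

Then $(\xi,X)$ is a model. Property (M1) follows from Lemma 6(i) and the matching of consecutive cycles. Property (M2) follows from translation invariance given $V$, and (M3) from Lemma 6(iii). For (M4), an interval of length $1/T$ becomes an interval of length at most $1\le b$ after rescaling. It is covered by two blocks, each with a Poisson count of mean at most $be^\gamma$.

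For every fixed $T$, the number $\log(T/T_j)$ is uniform on $[0,\gamma)$. Hence the intensity of $X_T$ given $V$ is $T\rho$, where
$$\rho=\rho(V)=\int_0^1\frac{\mathbb E[Q(bt,u_0(t))\mid V]}{bt}\,ds,\qquad t=e^{\gamma s}.$$
This does not depend on $T$, and $\mathbb E\rho=1$. Proposition 4 now gives the following conclusion:
$$\text{for any coupling of $V$ with a uniform $\xi$, the density }\ x\mapsto\mathbb E[\rho\mid\xi=x]\ \text{ lies in }\mathcal A_k.\tag{11}$$

### 5.3 The size of the bias

Put $\zeta=p^{-1/2}\sum_j\Phi^{-1}(2\|V_j\|)$. This function of $V$ is a standard normal variable.

First let $k\to\infty$ with $p$ and $\gamma$ fixed. Inactive blocks contribute nothing to $\rho-\mathbb E\rho$. Given that block $0$ is active, $u_0(t)$ is uniform on $J$, so $\Phi^{-1}(u_0(t))$ has mean zero. By (9),
$$\sqrt b\,(\rho-1)\longrightarrow(1-2\gamma)\int_0^1e^{-\gamma s/2}\,\mathbb E\big[\Phi^{-1}(u_0(e^{\gamma s}))\,\big|\,V,\ \text{block $0$ active}\big]\,ds,\tag{12}$$
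uniformly in $V$.

For $\gamma\le s\le1-\gamma$, the conditional expectation equals $p^{-1}\sum_j\Phi^{-1}(\tau(V_j))$. For the remaining $s$, its $L^1$ norm is at most $1$. As $\gamma\to0$, the variable $\Phi^{-1}(\tau(V_j))$ tends to $\Phi^{-1}(2\|V_j\|)$ and is dominated by it in absolute value. So the right side of (12) tends to $\zeta/\sqrt p$ in $L^1$.

Since $k/b=(p-1)/(1+\gamma)$, we obtain
$$\lim_{\gamma\to0}\lim_{k\to\infty}\mathbb E\big|\sqrt k(\rho-1)-\zeta\big|=\big(1-\sqrt{1-1/p}\,\big)\,\mathbb E|\zeta| .$$
The right side tends to $0$ as $p\to\infty$. By a diagonal choice of $p=p(k)$ and $\gamma=\gamma(k)$, the construction is valid for all large $k$ and
$$\mathbb E\big|\sqrt k(\rho-1)-\zeta\big|\longrightarrow0.\tag{13}$$

**Proof of Theorem 2(a).** Put $\sigma=\operatorname{sign}\zeta$ and $\varepsilon_k=\mathbb E[\sigma\rho]$. By (13),
$$\sqrt k\,\varepsilon_k\to\mathbb E|\zeta|=\sqrt{2/\pi}.$$
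In particular $\varepsilon_k>0$ for all $k\ge k_0$, for some $k_0$.

Let $k\ge k_0$, and let $f$ be a density with $\|f-1\|_\infty\le\varepsilon_k$. Given $V$, choose $\xi$ with probability density $1+\sigma(f-1)/\varepsilon_k$. Since $\mathbb E\sigma=0$, the variable $\xi$ is uniform. Moreover,
$$\mathbb E[\rho\mid\xi=x]=\mathbb E\rho+\frac{f(x)-1}{\varepsilon_k}\,\mathbb E[\sigma\rho]=f(x).$$
By (11), $f\in\mathcal A_k$. For $k<k_0$, take $\varepsilon_k=\varepsilon_{k_0}$ and use $\mathcal A_{k_0}\subset\mathcal A_k$. ∎

**Proof of Theorem 2(b).** The variable $\sqrt k(R-1)$ is asymptotically standard normal, and its second moment is $k/(k-1)$ for $k\ge2$. Hence its quantile function converges to $\Phi^{-1}$ in $L^1(0,1)$. Realize $R$ as an increasing function of $\zeta$. Then $\mathbb E|\sqrt k(R-1)-\zeta|\to0$, and (13) gives $\mathbb E|R-\rho|=o(k^{-1/2})$.

Given $f\in\mathcal M_k$, sample $\xi$ from its conditional law given $R$ in the coupling (3). By (11), the density defined by $\tilde f(\xi)=\mathbb E[\rho\mid\xi]$ lies in $\mathcal A_k$. It satisfies $\|f-\tilde f\|_1\le\mathbb E|R-\rho|$, a bound that does not depend on $f$. ∎

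## 6. Proof of Proposition 3

Suppose that a sequence has $E_k$ and that $\mu_N\to f_k^*\,dx$ along a subsequence. We work along this subsequence.

*Step 1: the points are locally almost periodic.* Let $\nu$ be a weak limit point of $N^{-1}\sum\delta_{(y_i,L_i)}$ on $[0,1]\times[0,\infty)$, with coordinates $(y,L)$. Let $a\in(0,1)$ and $s=q(a)$. By (1),
$$\nu(y\le a)=\mathbb P(\Gamma_k\le s)=\nu(L\le s).$$
By the Riemann sums of Section 2, lower semicontinuity and (1),
$$\int_{y\le a}L\,d\nu\le ka=\mathbb E[\Gamma_k;\,\Gamma_k\le s]=\int_{L\le s}L\,d\nu .$$
So the nonnegative function $(L-s)(\mathbf 1_{y\le a}-\mathbf 1_{L\le s})$ has integral at most $0$, and it vanishes almost everywhere. Letting $a$ run over the rationals shows that $L=q(y)$ almost surely.

The function $q$ is continuous on $(0,1)$, and the largest gap tends to zero. Hence, for each $\delta>0$, all but $o(N)$ indices $i$ satisfy
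$$|L_j-L_{j'}|<\delta\qquad\text{whenever }|j-i|,\ |j'-i|\le k.\tag{14}$$

*Step 2: a recent point has many recent neighbours.* Put $N'=\lfloor0.9N\rfloor$. Call a rank $i$ *old* if $y_i$ comes from one of $x_1,\dots,x_{N'}$, and *new* otherwise. Ties in the ordering are broken arbitrarily.

Suppose that $i$ is new, satisfies (14), and that the range $(i-k,i+k)$ contains at least $k+1$ old ranks. Take $k+1$ consecutive old ranks in this range. None is congruent to $i$ modulo $k$, and each other residue class occurs twice in the range. So they include two different pairs $j,j+k$ and $j',j'+k$.

Then $L_j-L_{j'}$ is a nonzero linear form, with coefficients in $\{0,\pm1\}$, in $k$ consecutive old gaps multiplied by $N$. Its modulus is less than $\delta$. There are finitely many such forms, and $\pi_k$ gives no mass to their zero sets. Each run of $k$ old gaps arises from at most $2k$ values of $i$. Apply $E_k$ at time $N'$ and let $\delta\to0$. We conclude that all but $o(N)$ new ranks $i$ have at most $k$ old ranks in $(i-k,i+k)$.

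Call $j$ *sparse* if $(j,j+k)$ contains at most $k/2$ old ranks. For each $i$ as above, $i$ or $i-k$ is sparse. So at least $(\frac1{20}-o(1))N$ ranks are sparse.

*Step 3: few ranks are sparse.* At most $(\mathbb P(\Gamma_k\le3k/4)+o(1))N$ ranks $j$ have $L_j\le3k/4$.

Put $m=\lfloor k/2\rfloor+1$. If $j$ is sparse and $L_j>3k/4$, then $[y_j,y_{j+k})$ lies in a run of $m$ consecutive old gaps. For large $N$, the length $\Lambda$ of this run satisfies $N'\Lambda>2k/3$. The intervals $[y_j,y_{j+k})$ cover each point $k$ times, so one run accounts for at most $4N\Lambda/3$ such ranks $j$.

The lengths of all runs of $m$ old gaps sum to $m=\mathbb E\Gamma_m$. By $E_k$, the runs with $N'\Lambda\le2k/3$ contribute $\mathbb E[\Gamma_m;\Gamma_m\le2k/3]+o(1)$. So the remaining runs have total length $\mathbb E[\Gamma_m;\Gamma_m>2k/3]+o(1)$. Comparing with Step 2 gives
$$\frac1{20}\le\mathbb P\Big(\Gamma_k\le\frac{3k}4\Big)+\frac43\,\mathbb E\Big[\Gamma_m;\ \Gamma_m>\frac{2k}3\Big].$$
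By Chernoff's bound, the right side tends to $0$ as $k\to\infty$. This is a contradiction for large $k$. ∎
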